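\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{A short proof for factors in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Chang, Han, Kohayakawa, Morris and Mota [Random Structures Algorithms~60 (2022), 153--165] on $F$-factors in randomly perturbed $k$-graphs.
  Instead of building an absorbing set, we tile almost all of the random $k$-graph greedily with absorbers.
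  By symmetry these tiles lie in uniformly random position, and a single pass through them takes up the uncovered vertices.
  The only tools are the inequalities of Janson and Chernoff.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$F$-factors}
Fix $k\geq2$, and let $F$ be a $k$-uniform hypergraph (a \emph{$k$-graph}) with $v_F$ vertices and $e_F>0$ edges.
A family of vertex-disjoint copies of $F$ in a $k$-graph $H$ is an \emph{$F$-tiling}, and it is an \emph{$F$-factor} if it misses no vertex of $H$.
We write $\delta(H)$ for the least number of edges at a vertex of $H$, and $H^{(k)}(n,p)$ for the random $k$-graph on $n$ vertices whose edges appear independently with probability $p$.
Tilings of $H^{(k)}(n,p)$ are governed by the density
\[
  d^*(F):=\max\left\{\frac{e_J}{v_J-1}:\,J\subseteq F,\ v_J\geq2\right\}.
\]
For graphs, Ruci\'nski~\cite{Ruc} showed that if $p$ is a large multiple of $n^{-1/d^*(F)}$, then asymptotically almost surely (a.a.s.) some $F$-tiling misses only a small proportion of the vertices.
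Covering the last few vertices may cost more.
When $F$ alone attains the maximum above, Johansson, Kahn and Vu~\cite{JKV} proved that the threshold for an $F$-factor is larger by a factor of $(\log n)^{1/e_F}$.

\subsection{Randomly perturbed graphs}
In the model of Bohman, Frieze and Martin~\cite{BFM}, the random edges are added to a fixed graph of linear minimum degree.
Balogh, Treglown and Wagner~\cite{BTW} used the regularity lemma to show that in this model a large multiple of $n^{-1/d^*(F)}$ suffices for an $F$-factor, for every graph~$F$.
Simpler proofs were later found by B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}, who switch vertices in a random almost spanning subgraph, and by Nenadov and Pehova~\cite{NP}, who use the absorbing templates of Montgomery~\cite{Mont}.

\subsection{Randomly perturbed $k$-graphs}
Krivelevich, Kwan and Sudakov~\cite{KKS} treated perfect matchings in randomly perturbed $k$-graphs of linear minimum codegree, and asked about weaker degree conditions.
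Chang, Han, Kohayakawa, Morris and Mota~\cite{CHKMM} answered this with a theorem on general $F$-factors, which involves the following parameter.

For $v\in V(F)$, obtain $F_v$ from $F$ by keeping all vertices and deleting the edges that avoid~$v$.
A number $\alpha>0$ belongs to $\Lambda_{F,v}$ if for each $\eps>0$ there is $\rho>0$ with this property: whenever $n$ is large, $H$ is an $n$-vertex $k$-graph with $\delta(H)\geq(\alpha+\eps)\binom{n-1}{k-1}$ and $w\in V(H)$, at least $\rho n^{v_F-1}$ embeddings of $F_v$ into $H$ send $v$ to $w$.
Put
\[
  \alpha_F:=\min_{v\in V(F)}\inf\Lambda_{F,v}.
\]

\begin{theorem}[{\cite[Theorem~1.3]{CHKMM}}]
  \label{main}
  Given $k\geq2$, a $k$-graph $F$ with $e_F>0$ and $\eps>0$, there is a constant\footnote{The constant is written $c(k,\alpha_F,\eps)$ in~\cite{CHKMM}. There, as here, $F$ is fixed first and the constant supplied by the proof depends on $F$; see the proof of~\cite[Lemma~4.5]{CHKMM}.} $c>0$ with the following property.
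  If $n\in v_F\bbN$, the $n$-vertex $k$-graph $H$ satisfies $\delta(H)\geq(\alpha_F+\eps)\binom{n-1}{k-1}$, and $p\geq cn^{-1/d^*(F)}$, then a.a.s.\ $H\cup H^{(k)}(n,p)$ has an $F$-factor.
\end{theorem}

Here the random $k$-graph is taken on $V(H)$.
Since $\alpha_F=0$ when $F$ is a graph or a single edge, Theorem~\ref{main} contains the results of~\cite{BTW} and~\cite{KKS} just mentioned.
The purpose of this note is to give it a short proof, which also shows that the probability of failure is $e^{-\Omega(n)}$.

\subsection{Proof ideas and organisation}
Let $b=v_F$, and form a $k$-graph $A$ by attaching a new copy of $F$ at each vertex of a central copy of $F$.
The attached copies are an $F$-factor of $A$.
If $b$ outside vertices can replace the central vertices in these copies, using edges of $H$, then the central copy is set free and the $b$ vertices are absorbed.

Our idea is to \emph{tile the random $k$-graph with $A$ rather than with $F$}.
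As $d^*(A)=d^*(F)$, a greedy tiling covers almost every vertex.
By symmetry the tiles may be taken to lie in uniformly random position, so each of them absorbs a given $b$-set with probability bounded away from zero.
There are far more tiles than uncovered vertices, so all of these vertices are absorbed.

The ingredients have the following origins.
The $k$-graph $A$ is the random part of the ``simple absorber'' of~\cite{CHKMM}, and the absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.
The use of symmetry to put an almost spanning structure in random position appears in~\cite{KKS} and in~\cite{BMPP}, and the latter is the closest in spirit to our argument.

What changes is that no further structure has to be found before or after the greedy tiling.
The proof in~\cite{CHKMM} first finds linearly many disjoint absorbers for every $b$-set, assembles an absorbing set from them using a random reservoir and Montgomery's template, and then tiles the rest with a second round of random edges.
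The proof for graphs in~\cite{BMPP} first finds an almost spanning subgraph, shows that every vertex has a large set of vertices with which it can be switched, and then embeds the missing part into these sets with a second round of random edges.
In our proof, the copy of $F$ that receives the displaced vertices is already part of the tile, and all these additional steps disappear.

Section~\ref{s2} contains the two probabilistic inequalities and the standard lemma on greedy tilings.
We prove the absorbing lemma in Section~\ref{s3}, deduce Theorem~\ref{main} in Section~\ref{s4}, and make some remarks in Section~\ref{s5}.
Throughout, $[b]=\{1,\dots,b\}$ and $n$ is sufficiently large.

\section{Preliminaries}
\label{s2}

We use Chernoff's inequality~\cite[Theorem~2.1]{JLR} in the form
\begin{equation}
  \label{eq:chernoff}
  \bbP\left[\Bin(m,q)\leq qm/2\right]\leq e^{-qm/8}.
\end{equation}
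We also use Janson's inequality~\cite[Theorem~2.18]{JLR}: if $E_1,\dots,E_N$ are non-empty sets of possible edges, then
\begin{equation}
  \label{eq:janson}
  \bbP\left[H^{(k)}(n,p)\text{ contains no }E_i\right]\leq e^{-\mu^2/\Delta},
  \quad\text{where }\mu=\sum_ip^{|E_i|}\text{ and }
  \Delta=\sum_{E_i\cap E_j\neq\emptyset}p^{|E_i\cup E_j|}.
\end{equation}
The last sum is over ordered pairs $(i,j)$ and includes the terms with $i=j$.

The following lemma is well known; see~\cite{Ruc} or~\cite[Theorem~4.9]{JLR} for graphs and~\cite[Lemma~2.2]{BHKM} for $k$-graphs.
We include its proof.

\begin{lemma}
  \label{lem:almost}
  Let $A$ be a $k$-graph with $a$ vertices and at least one edge, let $\eta>0$, and put $c=(1+a/\eta)^a$.
  If $p\geq cn^{-1/d^*(A)}$, then with probability at least $1-(2/e)^n$ some $A$-tiling of $H^{(k)}(n,p)$ misses fewer than $\eta n$ vertices.
\end{lemma}

\begin{proof}
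  Fix a set $U$ of at least $\eta n$ vertices.
  We apply~\eqref{eq:janson} to the edge sets of the $N$ copies of $A$ in the complete $k$-graph on $U$, so that $\mu=Np^{e_A}$.
  If two copies share exactly $s$ vertices and $\ell\geq1$ edges, then $\ell\leq d^*(A)(s-1)$, and hence $p^{-\ell}\leq n^{s-1}/c$.
  By symmetry, a given $s$-subset of $U$ lies in $N\binom as/\binom{|U|}s\leq N(a/(\eta n))^s$ of the copies.
  Therefore
  \[
    \frac{\Delta}{\mu^2}
    \leq\sum_{s=k}^a\binom as\left(\frac a{\eta n}\right)^s\frac{n^{s-1}}c
    \leq\frac{(1+a/\eta)^a}{cn}=\frac1n,
  \]
  and $U$ contains no copy of $A$ with probability at most $e^{-n}$.
  So with probability at least $1-2^ne^{-n}$ every such $U$ contains a copy of $A$, in which case any maximal $A$-tiling misses fewer than $\eta n$ vertices.
\end{proof}

\section{The Absorbing Lemma}
\label{s3}

In this section $F$ is a $k$-graph on $[b]$ with $e_F>0$, and $F_1$ denotes $F_v$ for the vertex $v=1$.

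\begin{definition}
  \label{def:A}
  Let $A$ be the $k$-graph on $[b]\times[b]$ formed by a copy of $F$ on each row and a copy of $F$ on the first column.
  That is, its edges are the sets $\{i\}\times e$ and $e\times\{1\}$, where $i\in[b]$ and $e\in E(F)$.
\end{definition}

The next observation is a counterpart of~\cite[Lemma~2.3]{CHKMM}.

\begin{proposition}
  \label{prop:density}
  We have $d^*(A)=d^*(F)$.
\end{proposition}

\begin{proof}
  Put $d=d^*(F)$.
  Suppose that $J\subseteq A$ meets exactly $r\geq1$ rows, in $n_1,\dots,n_r$ vertices respectively.
  Then $J$ has at most $r$ vertices in the first column, so
  \[
    e_J\leq d(r-1)+\sum_{i=1}^rd(n_i-1)=d(v_J-1).
  \]
  Thus $d^*(A)\leq d$, and equality holds because $A$ contains $F$.
\end{proof}

Given a $k$-graph $H$ and $w\in V(H)$, let $L(w)$ be the set of tuples $(x_2,\dots,x_b)$ for which the map $(1,2,\dots,b)\mapsto(w,x_2,\dots,x_b)$ embeds $F_1$ into $H$.

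\begin{definition}
  Let $A'$ be a copy of $A$ with vertices in $V(H)$ (its edges need not lie in $H$), and let $x_{ij}$ be its vertex in position $(i,j)$.
  Let $S=(s_1,\dots,s_b)$ be an ordered $b$-set in $V(H)\setminus V(A')$.
  We say that $A'$ \emph{absorbs} $S$ if $(x_{i2},\dots,x_{ib})\in L(s_i)$ for every $i\in[b]$.
\end{definition}

In this case $(s_i,x_{i2},\dots,x_{ib})$ spans a copy of $F$ in $H\cup A'$: the edges at $s_i$ come from $H$, and the others from the $i$th row of $A'$.
These $b$ copies and the first column of $A'$ together tile $V(A')\cup S$.

For a $k$-graph $G$ and a permutation $\pi$ of $V(G)$, let $\pi(G)$ be the $k$-graph on $V(G)$ with edges $\pi(e)$, $e\in E(G)$.

\begin{lemma}[Absorbing Lemma]
  \label{lem:abs}
  For every $0<\rho\leq1$ there is $\eta=\eta(b,\rho)>0$ such that the following holds for all large $n\in b\bbN$.
  Let $H$ and $G$ be $k$-graphs on an $n$-set $V$ such that
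  \begin{enumerate}[label=\upshape(\itshape\roman*\/\upshape)]
  \item $H$ satisfies $|L(w)|\geq\rho n^{b-1}$ for every $w\in V$, and
  \item $G$ has an $A$-tiling that misses at most $\eta n$ vertices.
  \end{enumerate}
  If $\pi$ is a uniformly random permutation of $V$, then $H\cup\pi(G)$ has an $F$-factor with probability at least $1-e^{-\eta n/4}$.
\end{lemma}

\begin{proof}
  Put $q=(\rho/2)^b$, $\eta=q\rho/(6b^3)$ and $m=\lceil\rho n/(3b^3)\rceil$, so that
  \begin{equation}
    \label{eq:constants}
    qm\geq2\eta n
    \qquad\text{and}\qquad
    \eta n+b^2m\leq\frac{\rho n}{2b}.
  \end{equation}
  Fix a tiling as in~(\textit{ii}), let $R$ be the set of vertices it misses, and let $A_1,\dots,A_m$ be $m$ of its tiles, which exist by~\eqref{eq:constants}.
  Note that $b$ divides $|R|$.

  First reveal $\pi$ on $R$, split $\pi(R)$ into ordered $b$-sets, and put these in a queue.
  Then, in step $t=1,\dots,m$, reveal $\pi$ on $A_t$.
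  If $\pi(A_t)$ absorbs the first set in the queue, assign that set to $\pi(A_t)$ and remove it from the queue.
  Call the step \emph{successful} if this happens or if the queue was already empty.

  We claim that each step is successful with probability at least $q$, conditional on everything revealed before it.
  Indeed, let $(s_1,\dots,s_b)$ be first in the queue, and reveal the vertices $x_{ij}$ of $\pi(A_t)$ row by row.
  Just before row $i$, the set $W$ of images revealed so far has size at most $\rho n/(2b)$ by~\eqref{eq:constants}, and $(x_{i2},\dots,x_{ib})$ is a uniformly random tuple of distinct vertices of $V\setminus W$.
  There are at most $n^{b-1}$ such tuples, and at least
  \[
    |L(s_i)|-b|W|n^{b-2}\geq\rho n^{b-1}/2
  \]
  of them lie in $L(s_i)$.
  So each row meets its requirement with conditional probability at least $\rho/2$, which proves the claim.

  Hence the number of successful steps stochastically dominates $\Bin(m,q)$.
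  By~\eqref{eq:chernoff} and~\eqref{eq:constants}, with probability at least $1-e^{-\eta n/4}$ there are at least $\eta n\geq|R|$ successful steps, and then the queue ends up empty.
  In that case every $b$-set is tiled by copies of $F$ together with the tile that absorbs it, and every other tile of $\pi(G)$ is tiled by its rows.
  This gives an $F$-factor of $H\cup\pi(G)$.
\end{proof}

\section{Proof of the main theorem}
\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}]
  Label the vertices of $F$ by $[b]$ so that vertex $1$ attains the minimum in the definition of $\alpha_F$.
  That definition gives $\rho=\rho(F,\eps)\in(0,1]$ such that $|L(w)|\geq\rho n^{b-1}$ for all $w\in V(H)$.
  Take $A$ from Definition~\ref{def:A} and $\eta$ from Lemma~\ref{lem:abs}, and put $c=(1+b^2/\eta)^{b^2}$.

  Let $G=H^{(k)}(n,p)$ with $p\geq cn^{-1/d^*(F)}$, and let $\pi$ be a uniformly random permutation of $V(H)$, independent of $G$.
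  By Proposition~\ref{prop:density} and Lemma~\ref{lem:almost}, with probability at least $1-(2/e)^n$ some $A$-tiling of $G$ misses at most $\eta n$ vertices.
  Conditioning on such a $G$ and applying Lemma~\ref{lem:abs}, we obtain
  \[
    \bbP\left[H\cup\pi(G)\text{ has no $F$-factor}\right]\leq(2/e)^n+e^{-\eta n/4}.
  \]
  Since $\pi(G)$ is also distributed as $H^{(k)}(n,p)$, the theorem follows.
\end{proof}

\section{Concluding Remarks}
\label{s5}

The independence of the random edges is used only in Lemma~\ref{lem:almost}.
Theorem~\ref{main} therefore remains true with $H^{(k)}(n,p)$ replaced by any random $k$-graph whose distribution is invariant under permutations of the vertices and which a.a.s.\ has an $A$-tiling missing at most $\eta n$ vertices.
For instance, one may add to $H$ just $\lfloor n/b^2\rfloor$ disjoint copies of $A$ in uniformly random position, which is a perturbation of bounded maximum degree.

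As in the statement of Theorem~\ref{main}, our proof needs $H$ to be fixed before the random edges are chosen.
For graphs, Nenadov and Pehova~\cite{NP} show more: a.a.s.\ one outcome of the random graph works for all hosts of the given minimum degree at once.
The symmetry argument does not yield this.

Finally, we have not addressed the question from~\cite{CHKMM} of whether $\alpha_F$ can be dropped from the degree condition.
Chang, Han, Morris and Sun~\cite{CHMS} recently made progress on it for sufficiently large cliques, assuming linear minimum codegree.

\end{document}
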